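\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\curl}{\nabla\!\times}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[A short proof of the combined limits of the NSF-P1 model]
{A short proof of the combined non-equilibrium diffusion and low Mach number limits of the Navier-Stokes-Fourier-P1 model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
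Li and Zhang justified the combined non-equilibrium diffusion and low Mach number limits of the Navier-Stokes-Fourier-P1 model in $\R^3$, for large temperature variations and ill-prepared fluid data. We give a shorter proof that treats all scattering strengths together. The pressure and the velocity are estimated by one energy, built from a weighted Hodge Laplacian that commutes exactly with the acoustic operator. The local decay of acoustic waves is proved by freezing the coefficients on the acoustic time scale. Four points of the original statements need correction, and we explain why.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
The Navier-Stokes-Fourier-P1 (NSF-P1) model describes a viscous, heat-conducting gas that exchanges momentum and energy with nearly isotropic gray radiation. Write the pressure, temperature and density as
\[
P=e^{\e p},\qquad \Theta=e^{\theta},\qquad \rho=P/\Theta .
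\]
Let $u$ be the velocity and let $I_0,I_1$ be the first two angular moments of the radiation intensity. In the scaling of \cite{LZ}, the Mach number is $\e\in(0,1]$, and the ratio of scattering to absorption is $\e^{-\delta}$ with $\delta\in[0,2]$. With $D_t=\p_t+u\cdot\nabla$, the equations in $\R^3$ are
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&D_tp+\frac2\e\dv u=P^{-1}\Big(\frac\kappa\e\Delta\Theta+Q\Big),\\
&\Theta^{-1}D_tu+\frac1\e\nabla p=P^{-1}\big(\dv\Psi(u)+\beta I_1\big),\\
&D_t\theta+\dv u=P^{-1}(\kappa\Delta\Theta+\e Q),\\
&\p_tI_0+\frac1\e\dv I_1=\Theta^4-I_0,\\
&\p_tI_1+\frac1{3\e}\nabla I_0=-\beta I_1,
\end{aligned}\right.
\end{equation}
where $\beta=1+\e^{-\delta}$ and
\[
\Psi(u)=\mu(\nabla u+\nabla u^\top)+\lambda(\dv u)\mathbb I_3,\qquad
Q=\e\Psi(u):\nabla u+I_0-\Theta^4-\e\beta I_1\cdot u .
\]
The constants satisfy $\kappa>0$, $\mu>0$ and $2\mu+3\lambda\ge0$, so that $\nu:=2\mu+\lambda>\mu$. At infinity the state is $(0,0,\theta_c,I_c,0)$, with $\Theta_c=e^{\theta_c}$ and $I_c=\Theta_c^4$.

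\subsection{Previous results}
Low Mach number limits of radiative flows with well-prepared data and nearly constant temperature were obtained in \cite{DD,FLN}. Jiang, Ju and Liao \cite{JJL} allowed large temperature variations in the Euler-P1 model, again for well-prepared data.

Without radiation, large temperature variations and ill-prepared data were treated by M\'etivier and Schochet \cite{MS} for the Euler equations and by Alazard \cite{A} for the full Navier-Stokes equations. See also \cite{JJLX} for magnetohydrodynamics and \cite{JO,GJJO} for bounded domains.

Li and Zhang \cite{LZ} obtained the corresponding result for \eqref{sys}. They first estimate pure time derivatives of $(p,u)$. They then recover $\nabla p$ and $\dv u$ by induction on the number of spatial derivatives, study the vorticity through a separate equation, and run a second induction for the dissipation. For the convergence they quote the local energy decay theorem of \cite{MS}, whose proof uses semiclassical defect measures. Our aim is to do without these steps.

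\subsection{Our results}
Fix an integer $s\ge4$. For $\tau\in\{0,\e\}$ put
\[
Z=(\tau\p_t,\p_1,\p_2,\p_3),\qquad \|f\|_{m,\tau}^2=\sum_{|\alpha|\le m}\|Z^\alpha f\|_{L^2}^2 .
\]
Thus $\tau=0$ gives the $H^m$ norm, and $\tau=\e$ gives the weighted norm of \cite{LZ} up to equivalence. Let $J_0=I_0-I_c$ and $J=(J_0,I_1)$. Let $\chi=1$ if $\delta>0$, and $\chi=0$ if $\delta=0$. Define
\begin{align*}
\E_\tau&=\|(p,u)\|_{s,\tau}+\|(\e p,\e u,\theta-\theta_c,J)\|_{s+1,\tau}+\chi\|\p_tJ\|_{s,\tau},\\
\D_\tau&=\|\nabla(p,u)\|_{s,\tau}+\|\nabla(\e u,\theta)\|_{s+1,\tau}
+\sqrt\beta\,\big(\|I_1\|_{s+1,\tau}+\chi\|\p_tI_1\|_{s,\tau}\big).
\end{align*}
Time derivatives at $t=0$ are computed from \eqref{sys}.

\begin{theorem}\label{T1}
For every $M_0>0$ there are $T_0,M_1>0$ with the following property. Let $\delta\in[0,2]$, $\e\in(0,1]$ and $\tau\in\{0,\e\}$. If the initial data satisfy $\E_\tau(0)\le M_0$, then \eqref{sys} has a unique classical solution on $[0,T_0]$, and
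\begin{equation}\label{unif}
\sup_{[0,T_0]}\E_\tau+\|\D_\tau\|_{L^2(0,T_0)}\le M_1 .
\end{equation}
\end{theorem}

Below, $\mathbb P$ is the Leray projection onto divergence-free fields.

\begin{theorem}\label{T2}
Fix $\delta\in[0,2]$, and consider data with $\E_0(0)\le M_0$. Suppose that, as $\e\to0$,
\[
(u^\e,\theta^\e-\theta_c,I_0^\e-I_c,I_1^\e)|_{t=0}\to(\bar u_0,\bar\theta_0-\theta_c,\bar I_{00}-I_c,\bar I_{10})\quad\text{in }H^s,
\]
and that for some $c_0,\sigma>0$,
\begin{equation}\label{decay}
|\nabla\bar\theta_0(x)|\le c_0|x|^{-2-\sigma}.
\end{equation}
Then
\[
(p^\e,u^\e,\theta^\e-\theta_c,I_0^\e-I_c,I_1^\e)\to\Big(-\frac{\bar I_0-I_c}3,\bar u,\bar\theta-\theta_c,\bar I_0-I_c,\bar I_1\Big)
\]
weakly-$*$ in $L^\infty(0,T_0;H^s)$ and strongly in $L^2(0,T_0;H^{s'}_{\loc})$ for all $s'<s$. The limit solves
\begin{equation}\label{lim}
\left\{
\begin{aligned}
&2\dv\bar u=\kappa\Delta e^{\bar\theta},\\
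&e^{-\bar\theta}(\p_t\bar u+\bar u\cdot\nabla\bar u)+\nabla\pi=\dv\Psi(\bar u)+2\bar I_1,\\
&\p_t\bar\theta+\bar u\cdot\nabla\bar\theta+\dv\bar u=\kappa\Delta e^{\bar\theta},
\end{aligned}\right.
\end{equation}
with $\bar\theta(0)=\bar\theta_0$ and $\bar u(0)=\bar w_0$, where $\bar w_0\in H^s$ is determined by
\begin{equation}\label{w0}
2\dv\bar w_0=\kappa\Delta e^{\bar\theta_0},\qquad \curl(e^{-\bar\theta_0}\bar w_0)=\curl(e^{-\bar\theta_0}\bar u_0).
\end{equation}
It has the regularity
\begin{equation}\label{reg}
\bar u,\quad \pi-(\nu-\tfrac\kappa2)\dv\bar u\ \in C([0,T_0];H^s),\qquad \bar\theta-\theta_c\in C([0,T_0];H^{s+1}).
\end{equation}
The radiation field is given as follows.
\begin{itemize}
\item If $\delta=2$, then $\bar I_1=0$ and $\p_t\bar I_0-\frac13\Delta\bar I_0+\bar I_0=e^{4\bar\theta}$, with $\bar I_0(0)=\bar I_{00}$.
\item If $0<\delta<2$, then $\bar I_0=I_c$ and $\bar I_1=0$.
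\item If $\delta=0$, then $\bar I_0=I_c$ and $\bar I_1=e^{-2t}\mathbb P\bar I_{10}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{compare}
These two theorems cover Theorems 1.1--1.3 of \cite{LZ}. The norm used there for $J$ when $\delta>0$ is equivalent to $\|J\|_{s+1,\e}+\|\p_tJ\|_{s,\e}$. The relations listed there for $0<\delta<2$ all hold for $(I_c,0)$. The radiation equation given there for $\delta=0$ holds with $\pi_3=0$. We need neither small $\e$ nor convergence of the initial pressure.

Four points in \cite{LZ} cannot hold as printed, and are corrected above.

(a) The printed hypotheses imply $\E_0(0)\le CM_0$, but they do not make $\E_\e(0)$ finite, although the printed conclusion bounds it. For instance, fix $\e$, let $p,u,J$ vanish initially, and take $\theta(0)-\theta_c$ small in $H^{2s+1}$ but not in $H^{2s+2}$. The hypotheses hold, while $\p_t^{s+1}\theta(0)$ equals $(\kappa\Theta)^{s+1}\Delta^{s+1}\theta(0)$ modulo $L^2$. We prove both possible repairs. The case $\tau=0$ gives existence and convergence under the printed hypotheses. The case $\tau=\e$ gives the weighted bound whenever it holds initially.

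(b) The weight $\beta$ in the dissipation belongs to $I_1$ alone, as in \cite[Lemma 3.2]{LZ}. For $\delta=2$, placing it on $I_0-I_c$ would force $\bar I_0=I_c$ and hence $\bar\theta=\theta_c$.

(c) The force $2\bar I_1$ is missing from the printed limit system for $\delta=0$. It is divergence free, so the pressure cannot absorb it unless it vanishes.

(d) By \eqref{reg}, the printed claim $\pi\in C([0,T_0];H^s)$ requires $\nu=\kappa/2$ or $\bar\theta_0-\theta_c\in H^{s+2}$. In general, $\pi\in C([0,T_0];H^{s-1})\cap L^2(0,T_0;H^s)$.
\end{remark}

The obstacle in Theorem \ref{T1} is that the acoustic operator has the variable coefficient $1/\rho$, so its commutators with spatial derivatives are of size $1/\e$. We measure regularity with a weighted Hodge Laplacian $\Lambda$ instead. It is elliptic, it commutes with the acoustic operator, and it is comparable with the viscous operator. One inequality (Lemma \ref{key}) then controls the pressure and the whole velocity at every order. For Theorem \ref{T2}, the density is asymptotically constant in time on intervals of length $O(\e)$. There the waves solve an autonomous equation, and Wiener's theorem gives their decay (Lemma \ref{waves}).

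Several ideas are borrowed. Commuting powers of the acoustic operator through the equations, and using $\curl(\rho u)$, go back to \cite{MS}; our $\Lambda$ combines the two. Weighted acoustic operators for a fixed background density appear, for example, in \cite{OW}. The symmetric unknowns of Lemma \ref{high}, the modified velocity and the dissipation of $\nabla p$ are due to Alazard \cite{A}, and we write the modified velocity as in \cite{JO,GJJO}. The radiation estimate and the idea of adding the radiation pressure to the fluid pressure come from \cite{LZ}. The cross term in Lemma \ref{gradp} is of Kawashima's type \cite{K}. The link between acoustic decay and absence of eigenvalues is in \cite{MS}. Averaging by the RAGE theorem was used for autonomous acoustic operators by Feireisl, Gallagher and Novotn\'y \cite{FGN}, among others.

\subsection*{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^3)$, and $\|\cdot\|_m$ for the norm of $H^m(\R^3)$, $m\in\mathbb Z$. The symbols $L^2H^m$, $CH^m$, and so on refer to the time interval under consideration. Constants may depend on $s,\mu,\lambda,\kappa,\theta_c$, but never on $\e$.

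\medskip
Section \ref{S2} contains the classical facts we quote and the linear estimate. Section \ref{S3} proves Theorem \ref{T1}. Sections \ref{S4} and \ref{S5} prove Theorem \ref{T2}.

\section{Preliminaries}\label{S2}

Let $n\ge2$. Since $H^i\cdot H^j\subset L^2$ when $i,j\ge0$ and $i+j\ge2$,
\begin{equation}\label{prod}
\|Z^\alpha f\,Z^{\alpha'}g\|\le C\|f\|_{n,\tau}\|g\|_{n,\tau}\qquad(|\alpha|+|\alpha'|\le n).
\end{equation}
By the Leibniz rule, $\|\cdot\|_{n,\tau}$ is therefore an algebra norm up to a constant, and
\begin{equation}\label{comm}
\begin{aligned}
\|fg\|_{n+1,\tau}&\le C\big(\|f\|_{n+1,\tau}\|g\|_{n,\tau}+\|f\|_{n,\tau}\|g\|_{n+1,\tau}\big),\\
\|[Z^\alpha,f]g\|&\le C\|Zf\|_{n,\tau}\|g\|_{n,\tau}\qquad(|\alpha|\le n+1).
\end{aligned}
\end{equation}
By the chain rule, $\|G(f)\|_{n,\tau}$ is bounded in terms of $\|f\|_{n,\tau}$ when $G$ is smooth and $G(0)=0$. Also, multiplication by an $H^n$ function is bounded on $H^j$ for $|j|\le n$.

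For fixed $\e$, system \eqref{sys} is symmetric hyperbolic-parabolic in the unknowns $(\log\rho,u,\theta,J)$. By the standard local theory \cite{K}, data $W(0)\in H^{s+1}$ give a unique solution
\[
W=(p,u,\theta-\theta_c,J)\in CH^{s+1},\qquad (u,\theta-\theta_c)\in L^2H^{s+2},
\]
which continues as long as its $H^{s+1}$ norm stays bounded.

If moreover $\p_t^kW(0)\in H^{s+1-k}$ for all $k\le s+1$, then $\p_t^kW\in CH^{s+1-k}$, with parabolic components in $L^2H^{s+2-k}$. This follows from the linear theory by induction on $k$. Indeed, $\p_t^kW$ solves the linearized system with data in $H^{s+1-k}$ and with a source in $L^2H^{s+1-k}$ formed from lower time derivatives, and that system has uniqueness one derivative below. Hence $\E_\tau$ is continuous in time, and the energy identities below are justified by mollification.

We also quote two classical results.

\begin{lemma}[Kato \cite{Ka}; {\cite[Theorem XIII.58]{RS}}]\label{kato}
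If $V$ is real and bounded on $\R^3$, and $|x|V(x)\to0$ as $|x|\to\infty$, then $-\Delta+V$ has no positive eigenvalue in $L^2$.
\end{lemma}

\begin{lemma}[Wiener; {\cite[Theorem XI.114]{RS}}]\label{wiener}
If $m$ is a finite measure on $\R$ without atoms, then $S^{-1}\int_{-S}^S|\hat m|^2\to0$ as $S\to\infty$.
\end{lemma}

We now set up the linear estimate. Let $b>0$ satisfy $b-\Theta_c\in H^{s+1}$, and put $\rho=1/b$. For $U=(q,v)$, with $q$ a scalar and $v$ a vector field, define
\[
(U,U')_b=\int(qq'+2\rho v\cdot v')\dd x,\qquad L_bU=(2\dv v,\ b\nabla q).
\]
The acoustic operator $L_b$ is skew-adjoint for this inner product, with domain $\{q\in H^1,\ v\in L^2,\ \dv v\in L^2\}$. Set
\begin{gather*}
B_1v=-b\nabla\dv v,\qquad B_2v=\curl\big(b^2\curl(\rho v)\big),\\
\Lambda U=\big(q-\dv(b\nabla q),\ v+B_1v+B_2v\big),\qquad E_m(U)=(\Lambda^mU,U)_b .
\end{gather*}
Integration by parts shows that $B_1$, $B_2$ and $\Lambda-1$ are symmetric and nonnegative for $(\cdot,\cdot)_b$. Since $\dv B_2v=0$ and $B_2(b\nabla q)=0$, we have
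\begin{equation}\label{alg}
\Lambda L_b=L_b\Lambda,\qquad B_1B_2=B_2B_1=0 .
\end{equation}
Finally, let $\mathcal A=-\nu'\nabla\dv{}+\mu\curl\curl{}$, where $\nu'=\nu+\kappa/2>\mu$.

\begin{lemma}\label{key}
Assume $\|b-\Theta_c\|_{s+1}+\|\rho\|_{L^\infty}\le N$. Then $E_m(U)$ is equivalent to $\|U\|_m^2$ for $0\le m\le s+1$.

Suppose that $b$ depends on time, with the same bound and with $\p_t\rho\in L^2H^s$. Let $0\le m\le s$, and let $U\in L^2H^{m+1}\cap H^1H^{m-1}$ solve
\begin{equation}\label{lin}
\p_tq+\frac2\e\dv v=f,\qquad \rho\p_tv+\frac1\e\nabla q+\mathcal Av=g+\nabla\phi .
\end{equation}
Then
\begin{equation}\label{keyineq}
\ddt E_m(U)+c\|v\|_{m+1}^2\le C\Big[(1+\|\p_t\rho\|_s)\|U\|_m^2+\|U\|_m\|(f,g)\|_m+\|\phi\|_m^2\Big].
\end{equation}
The constants $c,C>0$ and those in the equivalence depend only on $N$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ denote any operator that is bounded from $H^j$ to $H^{j-1}$ for $0\le j\le s$. From $b^2\curl(\rho v)=b\curl v-\nabla b\times v$ we get
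\begin{equation}\label{principal}
B_2=b\curl\curl{}+\mathcal R,\qquad \Lambda=-b\Delta+\mathcal R .
\end{equation}
The equivalence is clear for $m=0$. For $m=1$ it follows from $\|\nabla v\|^2=\|\dv v\|^2+\|\curl v\|^2$ and
\[
E_1(U)=E_0(U)+\int\big(b|\nabla q|^2+2|\dv v|^2+2b^2|\curl(\rho v)|^2\big)\dd x .
\]
For $0\le j\le s-1$, \eqref{principal} gives $\|U\|_{j+2}\le C(\|\Lambda U\|_j+\|U\|_{j+1})$. Interpolation and $\|U\|\le C\|\Lambda U\|$ remove the last term. So $\|\Lambda U\|_j$ is equivalent to $\|U\|_{j+2}$, and the identity $E_{j+2}(U)=E_j(\Lambda U)$ gives the equivalence by induction.

The operator $\Lambda^m$ is a sum of compositions of at most $2m$ derivatives with multiplications by $b$, $b^2$ and $\rho$. It therefore maps $H^m$ to $H^{-m}$ and $H^{m+1}$ to $H^{1-m}$. In the first case all intermediate Sobolev indices lie in $[-s,s]$, so any one coefficient may be replaced by its time derivative, which is in $H^s$. Consequently
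\[
\ddt E_m(U)\le2(\Lambda^mU,\p_tU)_b+C\|\p_t\rho\|_s\|U\|_m^2 .
\]
Insert $\p_tU=-\e^{-1}L_bU+(f,\ bg+b\nabla\phi-b\mathcal Av)$. The singular term vanishes, because $L_b$ is skew and commutes with $\Lambda$. The sources contribute at most
\[
C\|U\|_m\|(f,g)\|_m+C\|v\|_{m+1}\|\phi\|_m .
\]
For the viscous term, identify $v$ with $(0,v)$. By \eqref{principal},
\[
b\mathcal A=\mu\Lambda+(\nu'-\mu)B_1+\mathcal R ,
\]
and by \eqref{alg}, $\Lambda^mB_1=(1+B_1)^mB_1\ge0$. Hence
\[
(\Lambda^mv,b\mathcal Av)_b\ge\mu E_{m+1}(0,v)-C\|v\|_{m+1}\|v\|_m .
\]
Young's inequality now gives \eqref{keyineq}.
\end{proof}

\section{Uniform estimates}\label{S3}

We drop the subscript $\tau$ from $\E$ and $\D$, and put $\mathcal M(T)=\sup_{[0,T]}\E+\|\D\|_{L^2(0,T)}$.

\begin{prop}\label{apriori}
There is $M_1\ge M_0$, depending only on $M_0$, with the following property. For every $R>0$ there is $T_R\in(0,1]$, independent of $\e,\delta,\tau$, such that $\E(0)\le M_0$, $T\le T_R$ and $\mathcal M(T)\le R$ imply $\mathcal M(T)\le M_1$.
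\end{prop}

Assume $\E(0)\le M_0$ and $\mathcal M(T)\le R$. We write $C_0$ for constants that depend only on $M_0$, and $K$ for constants that depend only on an upper bound for $\sup_{[0,T]}\E$. The symbol $O_*$ denotes a quantity bounded by $K(1+\D)$. There are finitely many such quantities below, and we choose $T_R$ so small that each satisfies
\begin{equation}\label{small}
\int_0^T|O_*|\dd t\le K(T+\sqrt T\,R)\le1 .
\end{equation}

Let $\D'=\D-\|\nabla p\|_{s,\tau}$. Since $\e^2\beta\le2$, we have $\e\beta\|I_1\|_{s+1,\tau}\le\sqrt2\,\D'$. Note also that
\[
\e Q=\Psi(\e u):\nabla(\e u)+\e(I_0-\Theta^4)-\e\beta I_1\cdot(\e u).
\]
The first three equations of \eqref{sys} and the product estimates then give
\begin{equation}\label{basic}
\begin{aligned}
\|\e Q\|_{s,\tau}+\|\p_t(\e p,\theta,\rho)\|_{s-1,\tau}&\le K,\\
\|Q\|_{s,\tau}+\|\e Q\|_{s+1,\tau}+\|\p_t(\e p,\theta,\rho)\|_{s,\tau}&\le K(1+\D'),\\
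\|\e\p_tu\|_{s,\tau}&\le K(1+\D).
\end{aligned}
\end{equation}
By the first line and \eqref{small}, $\|(\e p,\theta)\|_{L^\infty}\le C_0$ on $[0,T]$. So $P$, $\Theta$ and $b=1/\rho$ lie between $C_0^{-1}$ and $C_0$.

We begin with the quantities of order $s+1$.

\begin{lemma}\label{high}
On $[0,T]$,
\begin{gather*}
\|(\e p,\e u,\theta-\theta_c,J)\|_{s+1,\tau}+\chi\|\p_tJ\|_{s,\tau}\le C_0,\\
\int_0^T\Big(\|\nabla(\e u,\theta)\|_{s+1,\tau}^2+\beta\|I_1\|_{s+1,\tau}^2+\chi\beta\|\p_tI_1\|_{s,\tau}^2\Big)\dd t\le C_0 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $Y=Z^\alpha$ with $|\alpha|\le s+1$, or $Y=\chi\p_tZ^\alpha$ with $|\alpha|\le s$. The last two equations of \eqref{sys} and \eqref{basic} give
\[
\frac12\ddt\big(\|YJ_0\|^2+3\|YI_1\|^2\big)+\|YJ_0\|^2+3\beta\|YI_1\|^2=\langle Y(\Theta^4-I_c),YJ_0\rangle=O_* .
\]
By \eqref{small}, this proves the bounds for $J$.

Next put $\vartheta=\theta-\theta_c$, $r=\e p-\vartheta$ and $y=\e u$. Then
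\begin{align*}
&D_tr+\dv u=0,\\
&D_ty+\Theta\nabla p-b\dv\Psi(y)=b\,\e\beta I_1,\\
&D_t\vartheta+\dv u-\kappa b\Delta\vartheta=\kappa b|\nabla\vartheta|^2+P^{-1}\e Q .
\end{align*}
Apply $Z^\alpha$ with $|\alpha|\le s+1$, and write $r_\alpha=Z^\alpha r$, and so on. The right-hand sides are $O_*$ in $L^2$. By \eqref{comm} and \eqref{basic}, so are the commutators, whose norms are bounded by a constant times
\[
\|Zu\|_{s,\tau}\|\nabla(r,y,\vartheta)\|_{s,\tau}+\|Z\Theta\|_{s,\tau}\|\nabla p\|_{s,\tau}+\|Zb\|_{s,\tau}\|\nabla^2(y,\vartheta)\|_{s,\tau}.
\]
Test the three equations with $r_\alpha$, $\Theta^{-1}y_\alpha$ and $\vartheta_\alpha$. The coupling terms cancel:
\[
\langle\dv u_\alpha,r_\alpha+\vartheta_\alpha\rangle+\langle\nabla p_\alpha,y_\alpha\rangle
=\e\langle\dv u_\alpha,p_\alpha\rangle+\e\langle\nabla p_\alpha,u_\alpha\rangle=0 .
\]
Integrate by parts in the transport and diffusion terms. Terms in which a derivative falls on a coefficient are $O_*$. Since $\mu+\lambda>0$, we obtain
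\[
\ddt\int\big(r_\alpha^2+\Theta^{-1}|y_\alpha|^2+\vartheta_\alpha^2\big)\dd x+C_0^{-1}\|\nabla(y_\alpha,\vartheta_\alpha)\|^2\le O_* .
\]
Sum over $\alpha$ and use \eqref{small}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{acoustic}
We have $\sup_{[0,T]}\|(p,u)\|_{s,\tau}^2+\int_0^T\|\nabla u\|_{s,\tau}^2\dd t\le C_0$.
\end{lemma}

\begin{proof}
Set
\[
\varpi=\frac{P-1}\e,\qquad q=\varpi+\frac\chi3J_0,\qquad v=u-\frac\kappa2\nabla\Theta .
\]
Let $F=-\p_tI_1$ if $\delta>0$, and $F=2I_1$ if $\delta=0$. Multiply the first three equations of \eqref{sys} by $P$, $P$ and $\Theta$ respectively. Using the fifth equation when $\delta>0$, we get
\begin{align}
&\p_tq+\frac2\e\dv v=f,&& f=Q-u\cdot\nabla\varpi-2\varpi\dv u+\frac\chi3\p_tJ_0,\label{q}\\
&\rho D_tu+\frac1\e\nabla q=\dv\Psi(u)+F,\label{mom}\\
&\p_t\Theta=b\Big(\frac\kappa2\Delta\Theta-\dv v\Big)+h,&& h=-u\cdot\nabla\Theta+b\big(\e Q-\varpi\dv(\e u)\big).\label{Theta}
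\end{align}
Now $\dv\Psi(u)=\nu\nabla\dv u-\mu\curl\curl u$. Subtracting $\frac\kappa2\rho\nabla$ of \eqref{Theta} from \eqref{mom} gives
\begin{equation}\label{v}
\rho\p_tv+\frac1\e\nabla q+\mathcal Av=g+\gamma\nabla\Delta\Theta,\qquad \gamma=\frac\kappa2\Big(\nu-\frac\kappa2\Big),
\end{equation}
where
\[
g=F-\rho u\cdot\nabla u-\frac\kappa2\rho\Big[\Big(\frac\kappa2\Delta\Theta-\dv v\Big)\nabla b+\nabla h\Big].
\]
We have $\|(\varpi,q,v,F)\|_{s,\tau}\le K$ and $\nabla\varpi=P\nabla p$. After expanding $\nabla h$, each product in $f$ and $g$ contains at most one factor whose norm $\|\cdot\|_{s,\tau}$ is not bounded by $K$. By \eqref{basic}, that factor is $O_*$. Therefore
\begin{equation}\label{fg}
\|(f,g)\|_{s,\tau}=O_* .
\end{equation}

Let $U=(q,v)$ and $U_k=(q_k,v_k)=(\tau\p_t)^kU$ for $0\le k\le s$. When $\tau=0$, only $k=0$ occurs. Then $U_k$ solves \eqref{lin} with sources $f_k=(\tau\p_t)^kf$, $\phi_k=\gamma(\tau\p_t)^k\Delta\Theta$ and
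\[
g_k=(\tau\p_t)^kg-\sum_{j=1}^k\binom kj\big[(\tau\p_t)^{j-1}\p_t\rho\big]\big[(\tau\p_t)^{k-j+1}v\big].
\]
By \eqref{prod}, the sum is bounded in $H^{s-k}$ by $C\|\p_t\rho\|_{s-1,\tau}\|\tau\p_tv\|_{s-1,\tau}\le K$.

By Lemma \ref{high}, Lemma \ref{key} applies with $N=C_0$. Taking $m=s-k$, we find
\[
\ddt E_{s-k}(U_k)+C_0^{-1}\|v_k\|_{s-k+1}^2\le O_*+C_0\|\Delta\Theta\|_{s,\tau}^2 .
\]
Lemma \ref{high} also gives $\int_0^T\|\nabla^2\Theta\|_{s,\tau}^2\dd t\le C_0$. Summing over $k$ and integrating,
\[
\sup_{[0,T]}\|U\|_{s,\tau}^2+\int_0^T\|\nabla v\|_{s,\tau}^2\dd t\le C_0 .
\]
Finally, $u=v+\frac\kappa2\nabla\Theta$ and $p=(q-\frac\chi3J_0)\,\omega(\e p)$, where $\omega(z)=z/(e^z-1)$ is smooth. So Lemma \ref{high} transfers these bounds to $(p,u)$.
\end{proof}

Only the dissipation of the pressure remains.

\begin{lemma}\label{gradp}
We have $\int_0^T\|\nabla p\|_{s,\tau}^2\dd t\le C_0$.
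\end{lemma}

\begin{proof}
The two previous lemmas give $\sup\E+\|\D'\|_{L^2(0,T)}\le C_0$, so we may now take $K=C_0$. The field $w=\Theta^{-1}u$ satisfies $\e\p_tw+\nabla p=G$, where
\[
G=-\Theta^{-1}\big(\e u\,\p_t\theta+u\cdot\nabla(\e u)\big)+P^{-1}\big(\dv\Psi(\e u)+\e\beta I_1\big).
\]
In the inner product associated with $\|\cdot\|_{s,\tau}$,
\[
\ddt\langle w,\nabla(\e p)\rangle_{s,\tau}+\|\nabla p\|_{s,\tau}^2=\langle G,\nabla p\rangle_{s,\tau}-\langle\dv w,\e\p_tp\rangle_{s,\tau}.
\]
Here $|\langle w,\nabla(\e p)\rangle_{s,\tau}|\le C_0$, and $\|(G,\dv w,\e\p_tp)\|_{s,\tau}\le C_0(1+\D')$ by \eqref{basic}. Apply Young's inequality and integrate in time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori} and Theorem \ref{T1}]
Lemmas \ref{high}--\ref{gradp} together give the proposition. Take $R=2M_1$ and $T_0=T_R$. The function $\mathcal M$ is continuous, and $\mathcal M(0)\le M_1$. By the proposition it cannot exceed $M_1$ before time $T_0$. In particular, the $H^{s+1}$ norm of the solution stays bounded, so the solution exists on $[0,T_0]$ and satisfies \eqref{unif}.
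\end{proof}

\section{Convergence}\label{S4}

From now on $\tau=0$, $T=T_0$, and the hypotheses of Theorem \ref{T2} hold. We work along an arbitrary sequence $\e\to0$ and pass to subsequences freely. Section \ref{S5} shows that the limit does not depend on these choices.

By \eqref{unif}, the solutions have a weak-$*$ limit in $L^\infty H^s$. We denote limits by bars. They inherit the bounds
\[
\bar u\in L^\infty H^s\cap L^2H^{s+1},\qquad \bar\theta-\theta_c\in L^\infty H^{s+1}\cap L^2H^{s+2}.
\]
Since $\p_t\rho+\dv(\rho u)=0$, equation \eqref{mom} can be written as
\begin{equation}\label{cons}
\p_t(\rho u)+\dv(\rho u\otimes u)+\e^{-1}\nabla q=\dv\Psi(u)+F .
\end{equation}
So $\p_t\curl(\rho^\e u^\e)$ is bounded in $L^\infty L^2$. The same is true of $\p_t\theta^\e$ and, if $\delta>0$, of $\p_tJ^\e$. By the theorems of Arzel\`a--Ascoli and Rellich,
\begin{equation}\label{slow}
\theta^\e,\quad \curl(\rho^\e u^\e),\quad \chi J^\e\qquad\text{converge in }CL^2_{\loc}.
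\end{equation}
By interpolation, $\theta^\e$ also converges in $CH^s_{\loc}$. As $\e p^\e\to0$ in $L^\infty H^s$, we have $b^\e\to\bar\Theta$ in $CH^s_{\loc}$, and $\bar\rho=1/\bar\Theta$.

Multiply \eqref{q} by $\e$ and let $\e\to0$. Then pass to the limit in \eqref{Theta}, where $\e Q\to0$ by \eqref{basic}. This gives
\begin{equation}\label{limTheta}
\dv\bar v=0,\qquad \p_t\bar\Theta+\bar u\cdot\nabla\bar\Theta=\frac\kappa2\bar\Theta\Delta\bar\Theta,\qquad\text{where }\bar v=\bar u-\frac\kappa2\nabla\bar\Theta .
\end{equation}
These are the first and third equations of \eqref{lim}.

\begin{lemma}\label{noeig}
For each $t\in[0,T]$, the operator $L_{\bar\Theta(t)}$ has no nonzero eigenvalue.
\end{lemma}

\begin{proof}
Let $\mathcal P=\p_t+\bar u\cdot\nabla-\frac\kappa2\bar\Theta\Delta$. By \eqref{limTheta},
\[
\mathcal P\p_j\bar\Theta=-\p_j\bar u\cdot\nabla\bar\Theta+\frac\kappa2\Delta\bar\Theta\,\p_j\bar\Theta ,
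\]
so $z=|\nabla\bar\Theta|^2$ satisfies $\mathcal Pz\le Cz$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. For large $A$, the function $z_*=Ae^{At}\langle x\rangle^{-4-2\sigma}$ satisfies $\mathcal Pz_*\ge Cz_*$, and $z_*\ge z$ at $t=0$ by \eqref{decay}. Testing with $(z-z_*)_+$ and using Gronwall's inequality gives $z\le z_*$.

Thus $|\nabla\bar\Theta|\le C\langle x\rangle^{-2-\sigma}$, and integration along rays gives $|\bar\Theta-\Theta_c|\le C\langle x\rangle^{-1-\sigma}$. Since $s\ge4$, $\nabla^3\bar\Theta$ is bounded. Taylor's formula with step $\langle x\rangle^{-1-\sigma/2}$ then gives $|\nabla^2\bar\Theta|\le C\langle x\rangle^{-1-\sigma/2}$.

Now let $b=\bar\Theta(t)$, and suppose $L_b(q,v)=ik(q,v)$ with real $k\ne0$. Then $2\dv(b\nabla q)=-k^2q$. So $\psi=b^{1/2}q\in H^2$ solves
\[
-\Delta\psi+V\psi=\frac{k^2}{2\Theta_c}\psi,\qquad V=\frac{\Delta b^{1/2}}{b^{1/2}}+\frac{k^2}2\Big(\frac1{\Theta_c}-\frac1b\Big).
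\]
We have shown that $|V|\le C\langle x\rangle^{-1-\sigma/2}$. Lemma \ref{kato} gives $q=0$, and then $v=0$.
\end{proof}

\begin{remark}
This is the only use of \eqref{decay}. Without it one still has $V\in L^2(\R^3)$, and Koch and Tataru \cite{KT} proved that $-\Delta+V$ has no positive eigenvalue for such $V$. If their deeper theorem is quoted in place of Lemma \ref{kato}, Theorem \ref{T2} holds with no decay assumption.
\end{remark}

We next prove the decay of acoustic waves.

\begin{lemma}\label{waves}
Let $C^{-1}\le b^\e\le C$ and $b^\e\to\bar b$ in $CL^2_{\loc}$. Assume that no $L_{\bar b(t)}$ has a nonzero eigenvalue. Let $U^\e=(q^\e,v^\e)$ be bounded in $CH^1$, with $\p_tU^\e+\e^{-1}L_{b^\e}U^\e$ bounded in $L^2L^2$. Then, along a subsequence, $q^\e(t)$ and $\dv v^\e(t)$ tend weakly to $0$ in $L^2$ for almost every $t$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(\R^3)$, and let $\ell(U)$ be either $\langle q,\varphi\rangle$ or $2\langle v,\nabla\varphi\rangle$. It suffices to show that $\ell(U^\e)\to0$ in $L^2(0,T)$. A diagonal argument over a countable dense set of $\varphi$ then gives the claim. Extend $U^\e$ by zero after time $T$, and put
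\[
a_S^\e(t)=\frac1S\int_0^S|\ell(U^\e(t+\e\zeta))|^2\dd\zeta,\qquad a_S=\limsup_{\e\to0}a_S^\e .
\]
These functions are uniformly bounded. By Fubini's theorem, $\int_0^T|\ell(U^\e)|^2\le\int_0^Ta_S^\e+C\e S$. Hence, by Fatou's lemma,
\[
\limsup_{\e\to0}\int_0^T|\ell(U^\e)|^2\dd t\le\int_0^Ta_S\dd t .
\]
By dominated convergence, it remains to prove that $a_S(t)\to0$ as $S\to\infty$ for each $t<T$.

Fix $t$ and $S$. Write $L=L_{\bar b(t)}$ and $(\cdot,\cdot)=(\cdot,\cdot)_{\bar b(t)}$. The functions $V^\e(\zeta)=U^\e(t+\e\zeta)$ are bounded in $C([0,S];H^1)$, and
\[
\p_\zeta V^\e+L_{b^\e(t+\e\zeta)}V^\e=O(\sqrt\e)\quad\text{in }L^2(0,S;L^2).
\]
Take a subsequence along which $a_S^\e(t)\to a_S(t)$ and $V^\e\to V$ in $C([0,S];L^2_{\loc})$. The limit lies in $L^\infty H^1$ and solves $\p_\zeta V+LV=0$. So $V(\zeta)=e^{-\zeta L}V(0)$, with $\|V(0)\|\le C$ independently of $S$.

We have $\ell(U)=(U,\Phi)$, where $\Phi=(\varphi,0)$ or $\Phi=(0,\bar b(t)\nabla\varphi)$. Both vectors are orthogonal to $\ker L=\{q=0,\ \dv v=0\}$, and $L$ has no other eigenvalue. So the spectral measure of $\Phi$ has no atoms.

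Put $\Phi_\zeta=e^{\zeta L}\Phi$ and $K_S=S^{-1}\int_0^S(\cdot,\Phi_\zeta)\Phi_\zeta\dd\zeta$. Then $a_S(t)=(K_SV(0),V(0))\le C\|K_S\|_{\mathrm{HS}}$, where the Hilbert--Schmidt norm satisfies
\[
\|K_S\|_{\mathrm{HS}}^2=\frac1{S^2}\int_0^S\!\!\int_0^S|(\Phi_\zeta,\Phi_{\zeta'})|^2\dd\zeta\dd\zeta'\le\frac1S\int_{-S}^S|(\Phi_\zeta,\Phi)|^2\dd\zeta .
\]
This tends to $0$ by Lemma \ref{wiener}.
\end{proof}

\begin{proof}[Proof of the strong convergence in Theorem \ref{T2}]
Suppose that a sequence bounded in $L^\infty H^s$ converges weakly at almost every time. Then it converges in $L^2H^{s'}_{\loc}$ for $s'<s$, by Rellich's theorem and dominated convergence. So weak convergence at almost every time is all we need.

By \eqref{q}, \eqref{v}, \eqref{fg} and Lemma \ref{noeig}, Lemma \ref{waves} applies to $(q^\e,v^\e)$. Fix a time $t$ at which its conclusion holds. Every weak limit point $u_*$ of $u^\e(t)$ satisfies $2\dv u_*=\kappa\Delta\bar\Theta(t)$, and $\curl(\bar\rho(t)u_*)$ is prescribed by \eqref{slow}. These conditions determine $u_*$, because
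\begin{equation}\label{hodge}
w\in L^2,\quad\dv w=0,\quad\curl(\bar\rho w)=0\qquad\Longrightarrow\qquad\langle\bar\rho w,w\rangle=0 .
\end{equation}
Thus $u^\e(t)$ converges weakly.

For $\delta>0$, the convergence of $J^\e$ is contained in \eqref{slow}. For $\delta=0$, apply Lemma \ref{waves} to $(J_0^\e,I_1^\e/2)$ with the constant coefficient $b=1/6$, for which the Fourier transform excludes nonzero eigenvalues. It shows that $J_0^\e(t)$ and $\dv I_1^\e(t)$ tend weakly to $0$ for almost every $t$. Moreover, $\curl I_1^\e(t)=e^{-2t}\curl I_1^\e(0)$. Hence $I_1^\e(t)$ tends weakly to $e^{-2t}\mathbb P\bar I_{10}$.

Finally, $\varpi^\e-p^\e=O(\e)$ in $L^\infty H^s$, and $q^\e\to0$. So in all cases $p^\e\to-(\bar I_0-I_c)/3$.
\end{proof}

\section{The limit system}\label{S5}

We finish the proof of Theorem \ref{T2} in three steps.

\subsection*{Step 1: the equations}
The radiation field for $\delta=0$ has just been identified. Let $\delta>0$. Then $\beta\to\infty$, so $\bar I_1=0$ by \eqref{unif}. The last two equations of \eqref{sys} give
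\[
\e^2\beta\,(\p_tI_0+I_0-\Theta^4)=\tfrac13\Delta I_0+\e\p_t\dv I_1 .
\]
If $\delta=2$, then $\e^2\beta\to1$. We obtain the diffusion equation, with initial value $\bar I_{00}$ by \eqref{slow}. If $\delta<2$, then $\e^2\beta\to0$. So $\bar I_0-I_c$ is harmonic and square integrable, and therefore zero.

For every $\delta$ it follows that $F^\e\to2\bar I_1$ in the sense of distributions. Applying $\mathbb P$ to \eqref{cons} and passing to the limit,
\begin{equation}\label{proj}
\p_t\mathbb P(\bar\rho\bar u)=\mathbb P\big(\dv\Psi(\bar u)-\dv(\bar\rho\bar u\otimes\bar u)+2\bar I_1\big)\in L^\infty L^2 .
\end{equation}
Since $\bar\rho\nabla\bar\Theta=\nabla\bar\theta$, we have $\mathbb P(\bar\rho\bar v)=\mathbb P(\bar\rho\bar u)$. For the divergence-free field $w=\bar v(t)-\bar v(t')$, this gives
\[
\langle\bar\rho(t)w,w\rangle=\big\langle\mathbb P(\bar\rho\bar u)(t)-\mathbb P(\bar\rho\bar u)(t'),w\big\rangle-\big\langle(\bar\rho(t)-\bar\rho(t'))\bar v(t'),w\big\rangle\le C|t-t'|\,\|w\| .
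\]
So $\p_t\bar v$ and $\p_t\bar u$ belong to $L^\infty L^2$. Now \eqref{proj} and $\p_t\bar\rho+\dv(\bar\rho\bar u)=0$ give the second equation of \eqref{lim}, with $\nabla\pi\in L^\infty L^2$.

The initial conditions follow from \eqref{slow} and \eqref{limTheta}. By \eqref{hodge}, the relations \eqref{w0} determine $\bar w_0$.

\subsection*{Step 2: regularity}
Put $\Pi=\pi-\gamma\Delta\bar\Theta=\pi-(\nu-\frac\kappa2)\dv\bar u$. The computation that led to \eqref{v} now gives
\begin{equation}\label{limv}
\bar\rho\p_t\bar v-\mu\Delta\bar v+\nabla\Pi=\bar g,
\end{equation}
where
\[
\bar g=2\bar I_1-\bar\rho\Big(\bar u\cdot\nabla\bar u+\frac{\kappa^2}4\Delta\bar\Theta\,\nabla\bar\Theta-\frac\kappa2\nabla(\bar u\cdot\nabla\bar\Theta)\Big)\in L^\infty H^{s-1}.
\]
Multiply by $\bar\Theta$ and take the divergence:
\begin{equation}\label{Pi}
\dv(\bar\Theta\nabla\Pi)=\dv H,\qquad H=\mu(\bar\Theta-\Theta_c)\Delta\bar v+\bar\Theta\bar g-2\Theta_c\bar I_1 .
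\end{equation}
Since $\dv\bar v=0$, we have $\dv H\in L^\infty H^{s-2}$. The energy estimate for \eqref{Pi} and the identity $\Delta\Pi=\bar\rho(\dv H-\nabla\bar\Theta\cdot\nabla\Pi)$ yield
\begin{equation}\label{ell}
\|\nabla\Pi\|_{s-1}\le C\big(\|H\|+\|\dv H\|_{s-2}\big).
\end{equation}
Hence $\p_t\bar v\in L^\infty H^{s-2}\cap L^2H^{s-1}$. As $\bar v\in L^2H^{s+1}$, it follows that $\bar v\in CH^s$. Likewise, \eqref{limTheta} gives $\p_t\bar\Theta\in L^2H^s$, so $\bar\Theta-\Theta_c\in CH^{s+1}$. Applying \eqref{ell} to differences in time now shows that $\nabla\Pi\in CH^{s-1}$.

For the low frequencies, write $\Theta_c\Delta\Pi=\dv\big(H-(\bar\Theta-\Theta_c)\nabla\Pi\big)$. The field in parentheses is a sum of products of two functions in $CL^2$, so it belongs to $CL^1$. Since $|\xi|^{-1}$ is square integrable near $0$ in $\R^3$, the Fourier transform shows that $\Pi$ can be chosen in $CL^2$. This proves \eqref{reg}.

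\subsection*{Step 3: uniqueness}
Let $(\Theta_i,v_i,\Pi_i)$, $i=1,2$, be two limits, and let $(\Theta',v',\Pi')$ be their difference. They have the same initial values and the same $\bar I_1$. The functions $\nabla^2\Theta_i$, $\nabla v_i$ and $\p_tv_i$ are bounded. So \eqref{limTheta} and \eqref{limv} give, with $\rho_1=1/\Theta_1$,
\begin{align*}
\big|\p_t\Theta'-\tfrac\kappa2\Theta_1\Delta\Theta'\big|&\le C\big(|\Theta'|+|\nabla\Theta'|+|v'|\big),\\
\big|\rho_1\p_tv'-\mu\Delta v'+\nabla\Pi'\big|&\le C\big(|\Theta'|+|\nabla\Theta'|+|\nabla^2\Theta'|+|v'|+|\nabla v'|\big).
\end{align*}
Test these expressions with $\Theta'-\Delta\Theta'$ and $v'$. With
\[
Y=\|\Theta'\|_1^2+\|\sqrt{\rho_1}\,v'\|^2,\qquad X=\|\Delta\Theta'\|+\|\nabla v'\|,
\]
we obtain $\ddt Y+cX^2\le C(Y+\sqrt Y\,X)$. Young's and Gronwall's inequalities give $Y=0$. For $\delta=2$, the linear heat equation then determines $\bar I_0$.

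The limit is therefore independent of the subsequence, and the whole family converges. This proves Theorem \ref{T2}. \qed

\end{document}
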